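\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\veps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\conv}{conv}

\title{Convex discrepancy of the grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $N$ integer points of a convex planar region can be colored red and blue so that, in every convex set, the numbers of red and blue points differ by $O(N^{1/3}\log^4 N)$. Up to the logarithmic factor, this is best possible for every region that is not too thin. In particular, the discrepancy of the $n\times n$ grid with respect to convex sets is $n^{2/3+o(1)}$.
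\end{abstract}

\section{Introduction}
A \emph{coloring} of a finite set $P\subset\R^2$ is a function $\chi\colon P\to\{-1,+1\}$. The \emph{convex discrepancy} of $P$ is
\[
  \disc(P)=\min_\chi\ \max_{C}\ \abs[\Big]{\sum_{z\in P\cap C}\chi(z)},
\]
where $C$ ranges over all convex subsets of the plane. We say that $P$ is \emph{lattice-convex} if $P=\Z^2\cap\conv P$. The main example is the $n\times n$ grid. The \emph{lattice width} of such a set is the least value of $\max_{z\in P}\xi\cdot z-\min_{z\in P}\xi\cdot z$ over nonzero $\xi\in\Z^2$.

The continuous relative of this quantity is the isotropic discrepancy of Zaremba \cite{zaremba}. There one places $N$ points in the unit square, and compares the number of points in a convex subset with $N$ times its area. Schmidt \cite{schmidt} showed that an error of order $N^{1/3}$ is unavoidable, and Beck \cite{beck} constructed sets with error $O(N^{1/3}\log^4N)$. The plane is the hard case: in higher dimensions, random points already match Schmidt's bound up to logarithms \cite{stute}.

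In the coloring problem the points are given. For halfplanes this causes no difficulty, since every $N$-point set has a coloring with discrepancy $O(N^{1/4})$ \cite{matousek}. For convex sets the answer depends on $P$, and it is linear in $N$ if $P$ is in convex position. For the square grid with $N$ points, the convex lattice polygons of Jarn\'\i k \cite{jarnik} give a lower bound of order $N^{1/3}$, and alternating the colors in each column gives an upper bound of order $N^{1/2}$. We do not know of a better upper bound in the literature. We show that the lower bound has the correct exponent.

\begin{theorem}\label{thm:upper}
If $P$ is a lattice-convex set of $N\geq 2$ points, then
\[
  \disc(P)=O\bigl(N^{1/3}\log^4N\bigr).
\]
\end{theorem}

The theorem carries over to checkerboards, whose discrepancy along segments and circles was studied in \cite{kolountzakis,iosevich_kolountzakis}. Given a coloring $\chi$ of the $n\times n$ grid, paint the square $z+[0,1)^2$ with the color $\chi(z)$. The signed area of a convex set $C$ is then the average, over $u\in[0,1)^2$, of the sum of $\chi$ over $C-u$. So an $n\times n$ board can be painted in such a way that, in every convex region, the areas of the two colors differ by $O(n^{2/3}\log^4n)$.

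Our coloring also alternates in each column, so it only remains to choose one sign per column. For the $n\times n$ grid, we split the columns into blocks of length about $n^{1/3}$, and in each block we let the signs follow a square wave of random frequency. The boundary of a convex set collects a large sum in a block only if its slope resonates with that frequency. As the slopes are monotone and the frequencies are independent, this cannot happen too often. A mixture of Diophantine approximation and randomness was already used by Beck \cite{beck} for the continuous problem. To count the resonances we use the first-moment bound for monotone subsequences, as in Hammersley \cite{hammersley}, together with the decomposition into level sets that is customary for greedy lattice animals, see \cite{martin}.\medskip

If $P$ has lattice width $m$, then it is covered by $m+1$ parallel lines, and alternating the colors along each of them shows that $\disc(P)\leq m+1$. The next result, which is an easy consequence of Jarn\'\i k's construction, says that thinness is the only reason for the discrepancy to fall below $N^{1/3}$. Thus the convex discrepancy of every lattice-convex set is determined up to a factor of $O(\log^4N)$.

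\begin{theorem}\label{thm:lower}
If $P$ is a lattice-convex set of $N$ points with lattice width $m$, then
\[
  \disc(P)=\Omega\bigl(\min(m,N^{1/3})\bigr).
\]
\end{theorem}

\paragraph{Open problem.} We have not been able to decide whether the convex discrepancy of the $n\times n$ grid is $O(n^{2/3})$. We made no attempt to optimize the power of the logarithm.

\section{Proof of Theorem~\ref{thm:upper}}
We write $e(t)=e^{2\pi it}$, denote the fractional part of $t$ by $\{t\}$, and denote the distance from $t$ to the nearest integer by $\|t\|$. The notation $X\ll Y$ means $X=O(Y)$. All implied constants are absolute.

If $P$ is collinear, then $\disc(P)=1$. Otherwise, we begin by choosing good coordinates. The following lemma is well known (see \cite{barany_pach}), and we include its short proof.

\begin{lemma}\label{lem:box}
Let $P$ be a non-collinear lattice-convex set of $N$ points with lattice width $m$. After an affine change of coordinates that preserves $\Z^2$, the set $P$ lies in $[0,m]\times[0,n]$, where $n\geq m$ is an integer and the area of $\conv P$ is at least $mn/4$. Moreover, $N/4\leq mn\leq 4N$.
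\end{lemma}
\begin{proof}
The lattice width is attained at a primitive vector, which we may take to be $(1,0)$. Let $f$ and $g$ be the upper and the lower boundary functions of $\conv P$, and let $h=\max(f-g)$. Since $f-g$ is concave and nonnegative, the area is at least $mh/2$. The concave function $f-h$ lies below the convex function $g$, so some affine function lies between them. After an integer shear, its slope is at most $1/2$ in absolute value. The height $n$ of $P$ is then at most $h+m/2$. The definition of $m$ gives $n\geq m$. Hence $m\leq 2h$ and $n\leq 2h$, and the area is at least $mn/4$. Finally, the area is less than $N$ by Pick's formula, and $N\leq(m+1)(n+1)\leq 4mn$.
\end{proof}

Put $R=(mn)^{1/3}$ and $\lambda=\log_2(2m)$. We must find a coloring with discrepancy $O(R\lambda^4)$. If $n>m^2$, then $m<R$ and the coloring $(-1)^y$ suffices. So assume that $n\leq m^2$. Let $\ell\geq1$ be the largest power of two not exceeding $m/R$, and let $\sigma=n/m\geq 1$. Then
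\begin{equation}\label{eq:parameters}
  m/\ell\leq 2R\qquad\text{and}\qquad \sigma\ell^2\leq R.
\end{equation}

For an integer $0\leq j\leq m/\ell$, the $j$th \emph{block} is the interval $[j\ell,(j+1)\ell)$. Choose numbers $\alpha_j,\beta_j$ independently and uniformly from $[0,2)$. Let $\psi(t)=(-1)^{\lfloor t\rfloor}$. For an integer $x$ in the $j$th block, define
\[
  \veps(x)=\psi(\alpha_jx+\beta_j),\qquad \chi(x,y)=\veps(x)(-1)^y.
\]
We shall show that the expected discrepancy of $\chi$ is $O(R\lambda^4)$.

\begin{definition}
An \emph{arc} is a concave piecewise linear function $f\colon[x_0,x_1]\to\R$ such that $[x_0,x_1]\subseteq[0,m]$, all vertices of the graph (including the endpoints) are in $\Z^2$, and $\max f-\min f\leq n$. Its \emph{sum} is
\[
  S(f)=\sum_{x_0\leq x<x_1}\veps(x)\psi\bigl(f(x)\bigr).
\]
For an integer $k\geq0$ with $4^k\leq\ell$, we call $f$ a \emph{$k$-arc} if $x_1-x_0\leq m/8^k$ and all slopes of $f$ are at most $8^{k+1}\sigma$ in absolute value.
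\end{definition}

An \emph{edge} of an arc is a half-open interval $[u,v)$ between the abscissas of two consecutive vertices. Let $D_k$ be the maximum of $\abs{S(f)}$ over all $k$-arcs. Below, $k$ always ranges over the $O(\lambda)$ values allowed by the definition.

\begin{claim}\label{claim:arcs}
For every convex set $C$ we have $\abs[\big]{\sum_{z\in P\cap C}\chi(z)}\ll R+\sum_kD_k$.
\end{claim}
\begin{proof}
We may assume that $P\cap C$ is nonempty and that $C=\conv(P\cap C)$, so that $P\cap C=\Z^2\cap C$. Let $f$ and $g$ be the upper and the lower boundary functions of $C$. For every integer $x$ in their domain,
\[
  \sum_{g(x)\leq y\leq f(x)}(-1)^y=\tfrac12\psi\bigl(f(x)\bigr)+\tfrac12\psi\bigl(-g(x)\bigr),
\]
and this holds even if the sum is empty. Both $f$ and $-g$ are arcs, and the last column contributes at most $1$. It therefore suffices to bound $\abs{S(f)}$ for an arbitrary arc $f$.

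The edges with slopes in $[-8\sigma,8\sigma]$ form a $0$-arc. For $k\geq1$, the edges with slopes in $(8^k\sigma,8^{k+1}\sigma]$ are consecutive and have total length at most $n/(8^k\sigma)=m/8^k$, so they form a $k$-arc. The same is true for the corresponding negative slopes. On every remaining edge the slope exceeds $\ell\sigma$ in absolute value. These edges have total length at most $2m/\ell\leq4R$.
\end{proof}

From now on we fix $k$, and put
\[
  L=\ell/4^k,\qquad J=\lfloor 4R/8^k\rfloor.
\]
By \eqref{eq:parameters} we have $8^k\leq\ell^2\leq R$. Hence the edges of a $k$-arc meet at most $m/(8^k\ell)+2\leq 4R/8^k$ blocks, that is, at most $J$ of them.

Next we smooth the square wave. For a real number $H>0$, let $\psi_H(t)$ be the average of $\psi(t+\theta_1+\theta_2)$ over $\theta_1,\theta_2\in[0,1/(2H)]$. Then $\abs{\psi_H}\leq1$, and
\begin{equation}\label{eq:onesided}
  \psi_H(t)=\psi(t)\qquad\text{unless }\{t\}>1-1/H.
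\end{equation}
The function $\psi_H$ is continuous, and has the absolutely convergent expansion
\begin{equation}\label{eq:fourier}
  \psi_H(t)=\sum_{b\neq0}c_H(b)e(bt/2),\qquad \abs{c_H(b)}\ll\frac1{\abs b}\min\Bigl(1,\frac H{\abs b}\Bigr)^2.
\end{equation}
An arc may pass through many lattice points, but it cannot pass just below many of them. This is why we average over upward shifts only.

\begin{claim}\label{claim:edge}
Let $E$ be an edge of an arc $f$, and let $\abs E$ be its length. Then $\psi_H(f(x))\neq\psi(f(x))$ for at most $\abs E/H$ integers $x\in E$.
\end{claim}
\begin{proof}
Let $q$ be the denominator of the slope on $E$. As $x$ runs over the integers in $E$, the number $\{f(x)\}$ takes each of the values $1-i/q$, for $i=1,\dotsc,q$, exactly $\abs E/q$ times. At most $q/H$ of these values exceed $1-1/H$. Now apply \eqref{eq:onesided}.
\end{proof}

Put $\tilde\veps(x)=\psi_\ell(\alpha_jx+\beta_j)$ for $x$ in the $j$th block, and let
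\[
  \Delta=\sum_{x=0}^m\abs{\veps(x)-\tilde\veps(x)}.
\]
Since $\beta_j$ is uniform, \eqref{eq:onesided} gives $\E\Delta\leq2(m+1)/\ell\ll R$.

We now introduce a measure of resonance between a frequency $\alpha$ and a slope $s$. Let
\[
  G(t)=\min\bigl(L,\|t/2\|^{-1}\bigr),\qquad w(a)=\frac1{\abs a}\min\Bigl(1,\frac\ell{\abs a}\Bigr).
\]
The sum of $e(tx/2)$ over at most $L$ consecutive integers $x$ is at most $G(t)$ in absolute value. Also, $\sum_{a\neq0}w(a)\ll\lambda$. For $B\in\{1,2,4,\dotsc\}$, define
\[
  Y_B(\alpha,s)=\frac1B\sum_{a\neq0}\ \sum_{B\leq\abs b<2B}w(a)\,G(a\alpha+bs).
\]
This function has period $2$ in both variables, and $Y_B\ll L\lambda$. If $\abs{t-t'}\leq2/L$, then $G(t)\leq2G(t')$. Consequently,
\begin{equation}\label{eq:stable}
  Y_B(\alpha,s)\leq2Y_B(\alpha,s')\qquad\text{whenever }\abs{s-s'}\leq\frac1{BL}.
\end{equation}
So only finitely many slopes need to be considered. Let $\Sigma_B$ consist of the integer multiples of $1/(BL)$ that are at most $9\cdot8^k\sigma$ in absolute value.

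\begin{definition}
A \emph{$B$-chain} is a sequence $(j_1,s_1),\dotsc,(j_r,s_r)$, in which $j_1<\dotsb<j_r$ are indices of blocks with $j_r-j_1<J$, and $s_1\geq\dotsb\geq s_r$ are elements of $\Sigma_B$. We denote by $M_B$ the maximum of $\sum_iY_B(\alpha_{j_i},s_i)$ over all $B$-chains.
\end{definition}

The next claim holds for every choice of the $\alpha_j$ and $\beta_j$.

\begin{claim}\label{claim:reduction}
We have $D_k\ll R+\Delta+4^k\sum_B\min(1,L/B)\,M_B$.
\end{claim}
\begin{proof}
Let $f\colon[x_0,x_1]\to\R$ be a $k$-arc. Divide each block into $4^k$ half-open \emph{cells} of length $L$. Call an edge of $f$ \emph{inner} if it lies in one cell, and \emph{outer} otherwise. A cell meets at most two outer edges, and the inner edges that it contains are consecutive. This splits $[x_0,x_1)$ into intervals, which we call \emph{parts}: a part is either the intersection of a cell with an outer edge, or the union of all inner edges in a cell. Each cell contains at most three parts.

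For a part $I$, let $s_I$ be the largest slope of $f$ on $I$, let $s_I-\tau_I$ be the smallest one, and set
\[
  H_I=\frac{L}{1+L^2\tau_I}.
\]
By concavity, $\sum_I\tau_I\leq2\cdot8^{k+1}\sigma$. In the definition of $S(f)$, replace $\psi(f(x))$ by $\psi_{H_I}(f(x))$, where $I$ is the part containing $x$. The same value of $H_I$ is used along the whole of any edge, because $H_I=L$ on the outer edges. So Claim~\ref{claim:edge} applies, and the sum changes by at most
\[
  2\sum_I\frac{\abs I}{H_I}\leq\frac{2(x_1-x_0)}L+2L^2\sum_I\tau_I
  \ll\frac m{2^k\ell}+\frac{\sigma\ell^2}{2^k}\ll R.
\]
Replacing $\veps$ by $\tilde\veps$ changes it by at most $\Delta$ more. It remains to bound $\sum_I\abs{S_I}$, where
\[
  S_I=\sum_{x\in I\cap\Z}\tilde\veps(x)\psi_{H_I}\bigl(f(x)\bigr).
\]

Suppose that $I$ lies in the $j$th block. The total variation of $f(x)-s_Ix$ on $I$ is at most $L\tau_I\leq1/H_I$. Summation by parts therefore gives
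\[
  \abs[\Big]{\sum_{x\in I\cap\Z}e\Bigl(\frac{a\alpha_jx+bf(x)}2\Bigr)}
  \leq\Bigl(1+\frac{\pi\abs b}{H_I}\Bigr)G(a\alpha_j+bs_I).
\]
Expand both factors in $S_I$ by \eqref{eq:fourier}. We have $\abs{c_\ell(a)}\ll w(a)$. Since $H_I\leq L$, we also have $\abs{c_{H_I}(b)}(1+\pi\abs b/H_I)\ll\abs b^{-1}\min(1,L/\abs b)$. Hence
\[
  \abs{S_I}\ll\sum_B\min(1,L/B)\,Y_B(\alpha_j,s_I).
\]

A block contains at most $3\cdot4^k$ parts. So the parts can be distributed among $3\cdot4^k$ families, each having at most one part in any block. Within a family, the slopes $s_I$ do not increase from left to right. Rounding them down to multiples of $1/(BL)$ turns the family into a $B$-chain. By \eqref{eq:stable}, the sum of $Y_B(\alpha_j,s_I)$ over the family is at most $2M_B$, and the claim follows.
\end{proof}

To estimate $M_B$, we use the first moment of $Y_B$ at each single slope, and its second moment on average over the slopes.

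\begin{claim}\label{claim:moments}
Let $\alpha$ be uniform in $[0,2)$. Then $\E Y_B(\alpha,s)\ll\lambda^2$ for every $s$. Furthermore, the quantity $V_B=\sum_{s\in\Sigma_B}\E Y_B(\alpha,s)^2$ satisfies
\[
  V_B\ll8^k\sigma L^2\bigl(1+\lambda^4B/L\bigr).
\]
\end{claim}
\begin{proof}
If $t$ is uniform modulo $2$, then $\E G(t)\ll\lambda$ and $\E G(t)^2\ll L$. The number $a\alpha+bs$ is uniform modulo $2$ whenever $a\neq0$, which proves the first bound.

Now let $s$ be uniform in $[0,2)$ and independent of $\alpha$. Expand $Y_B(\alpha,s)^2$ as a sum over pairs of vectors $(a,b)$ and $(a',b')$. If the two vectors are not parallel, then $a\alpha+bs$ and $a'\alpha+b's$ are independent modulo $2$. Such pairs contribute $O(\lambda^4)$ to the expectation.

For parallel vectors, the Cauchy--Schwarz inequality bounds the expectation of $G(a\alpha+bs)G(a'\alpha+b's)$ by $O(L)$. Write $(a,b)=i(a_0,b_0)$ and $(a',b')=i'(a_0,b_0)$, where $(a_0,b_0)$ is primitive, $a_0\neq0$ and $1\leq b_0<2B$. Both $\abs i$ and $\abs{i'}$ lie in $[B/b_0,2B/b_0)$, so the sum of $1/\abs{ii'}$ over the possible values of $i,i'$ is $O(1)$. The parallel pairs thus contribute
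\[
  \ll\frac L{B^2}\sum_{1\leq b_0<2B}\ \sum_{a_0\neq0}\frac1{a_0^2}\ll\frac LB.
\]
So the mean of $Y_B^2$ over both variables is $O(\lambda^4+L/B)$. By \eqref{eq:stable}, $V_B$ is at most $4BL$ times the integral of $\E_\alpha Y_B(\alpha,s)^2$ over an interval of slopes of length $O(8^k\sigma)$. Since $8^k\sigma\geq1$ and the integrand has period $2$, the second bound follows.
\end{proof}

\begin{claim}\label{claim:chains}
We have $\E M_B\ll8^{-k}R\lambda^3+4^{-k}R\bigl(\lambda^2+\lambda^3\sqrt{B/L}\bigr)$.
\end{claim}
\begin{proof}
For $t\in\{1,2,4,\dotsc\}$, let $K_t$ be the greatest length of a $B$-chain in which $Y_B(\alpha_{j_i},s_i)>t$ for all $i$. Every $y\geq0$ is at most $1+\sum_{t<y}t$, and a subsequence of a chain is a chain. Therefore
\begin{equation}\label{eq:levels}
  M_B\leq J+\sum_ttK_t.
\end{equation}
Only the $O(\lambda)$ values $t\ll L\lambda$ contribute to this sum.

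Fix $t$. For $s\in\Sigma_B$, let $p_s=\Pr[Y_B(\alpha,s)>t]$. By Claim~\ref{claim:moments} and Markov's inequality, there is a positive $p\ll\lambda^2/t$ such that $p_s\leq p$ for all $s$, and $\sum_sp_s\leq\nu$, where $\nu=V_B/t^2$. There are at most $(m+1)\binom Jr$ ways to select the blocks of a chain of length $r\geq1$. The frequencies in different blocks are independent, so
\[
  \Pr[K_t\geq r]\leq(m+1)\binom Jr\sum_{s_1\geq\dotsb\geq s_r}p_{s_1}\dotsm p_{s_r}.
\]
The last sum is the coefficient of $z^r$ in $\prod_s(1-p_sz)^{-1}$. Take $z=\frac12(p+\nu/r)^{-1}$. Then $p_sz\leq1/2$ and $2\nu z\leq r$, so this coefficient is at most
\[
  z^{-r}\prod_s(1-p_sz)^{-1}\leq z^{-r}\exp(2\nu z)\leq\bigl(2e(p+\nu/r)\bigr)^r.
\]
Using $\binom Jr\leq(eJ/r)^r$ and $m+1\leq2^\lambda$, we obtain
\[
  \Pr[K_t\geq r]\leq2^\lambda\Bigl(2e^2\Bigl(\frac{Jp}r+\frac{J\nu}{r^2}\Bigr)\Bigr)^r\leq2^{\lambda-r}
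\]
for all $r\geq60\bigl(Jp+\sqrt{J\nu}\bigr)$. Hence
\[
  t\,\E K_t\ll t\bigl(Jp+\sqrt{J\nu}+\lambda\bigr)\ll J\lambda^2+\sqrt{JV_B}+t\lambda.
\]
Substituting this into \eqref{eq:levels} gives
\[
  \E M_B\ll J\lambda^3+\lambda\sqrt{JV_B}+L\lambda^2.
\]
To finish, note that $J\ll8^{-k}R$ and $L\leq4^{-k}R$, whereas Claim~\ref{claim:moments} and \eqref{eq:parameters} give
\[
  JV_B\ll R\sigma L^2\bigl(1+\lambda^4B/L\bigr)\leq16^{-k}R^2\bigl(1+\lambda^4B/L\bigr).\qedhere
\]
\end{proof}

As $B$ ranges over the powers of two,
\[
  \sum_B\min(1,L/B)\ll\lambda\qquad\text{and}\qquad\sum_B\min(1,L/B)\sqrt{B/L}\ll1.
\]
So Claims~\ref{claim:reduction} and~\ref{claim:chains}, together with $\E\Delta\ll R$, imply that
\[
  \E D_k\ll2^{-k}R\lambda^4+R\lambda^3.
\]
Summing over the $O(\lambda)$ values of $k$ yields $\E\sum_kD_k\ll R\lambda^4$. Fix the $\alpha_j$ and $\beta_j$ so that $\sum_kD_k$ is at most its expectation. By Claim~\ref{claim:arcs}, the resulting coloring has discrepancy $O(R\lambda^4)$, which is $O(N^{1/3}\log^4N)$ by Lemma~\ref{lem:box}.

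\section{Proof of Theorem~\ref{thm:lower}}
We need the following form of the construction in \cite{jarnik}.

\begin{lemma}\label{lem:jarnik}
Let $1\leq m'\leq n'$ be integers. The rectangle $[0,m']\times[0,n']$ contains a set $T$ of at least $\frac18\min\bigl(m',(m'n')^{1/3}\bigr)$ lattice points, each of which is an extreme point of $\conv T$.
\end{lemma}
\begin{proof}
Decreasing $n'$ if necessary, we may assume that $n'\leq m'^2$. Let
\[
  U=\bigl\lfloor(m'^2/n')^{1/3}\bigr\rfloor,\qquad W=\bigl\lfloor(n'^2/m')^{1/3}\bigr\rfloor.
\]
Both are positive, so $UW\geq(m'n')^{1/3}/4$. The sum of $q^{-2}$ over all primes $q$ is less than $1/2$. Hence at least $UW/2$ of the vectors in $\{1,\dotsc,U\}\times\{1,\dotsc,W\}$ are primitive. Starting at the origin, lay these vectors end to end in the order of increasing slope. The resulting path is strictly convex, its width is at most $U^2W\leq m'$, and its height is at most $UW^2\leq n'$. Let $T$ be the set of its vertices.
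\end{proof}

Since $\disc(P)\geq1$, we may assume that $m\geq48$. In particular, $P$ is not collinear. Choose coordinates as in Lemma~\ref{lem:box}. If we rescale $[0,m]\times[0,n]$ to the unit square, then $\conv P$ becomes a convex set of area at least $1/4$ and perimeter at most $4$. The inradius of a convex set is at least its area divided by its perimeter. So the rescaled set contains a disc of radius $1/16$, and hence an axis-parallel square of side $1/12$. It follows that $\conv P$ contains an integer translate of $[0,m']\times[0,n']$, where
\[
  m'=\lfloor m/12\rfloor-1\geq m/24,\qquad n'=\lfloor n/12\rfloor-1\geq n/24.
\]
As $mn\geq N/4$, Lemma~\ref{lem:jarnik} provides a set $T\subseteq P$ of size $\Omega\bigl(\min(m,N^{1/3})\bigr)$ that consists of extreme points of $C=\conv T$.

Given a coloring $\chi$ of $P$, let $T'$ be the larger of its two color classes in $T$. Removing extreme points from a convex set leaves it convex, so $C\setminus T'$ is convex. The sums of $\chi$ over $P\cap C$ and over $P\cap(C\setminus T')$ differ by $\abs{T'}\geq\abs T/2$. One of them is therefore at least $\abs T/4$ in absolute value, which proves the theorem.

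\end{document}
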